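\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\es}{\mathbin{\#_e}}

\title{Exotic Milnor fibers of $ADE$-type via homology classes of Lagrangian spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract}

Choa, Karabas, and Lee showed that certain Milnor fibers of $A$-type are diffeomorphic to end connected sums from which they differ as Weinstein manifolds.
We give a short proof of their theorem.
It rests on the observation that the mod $2$ homology class of a Lagrangian sphere in an end connected sum lies in a single summand.
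We also recover their two generalizations.

\tableofcontents

\section{Introduction}
\label{sec intro}

\subsection{Introduction}
One smooth manifold can carry several inequivalent Weinstein structures; see \cite{McLean}, \cite{Maydanskiy}, \cite{MS}, and \cite{AbSe}.
Choa, Karabas, and Lee \cite{CKL} found examples among very familiar spaces.
For suitable $m$ and $n$, the Milnor fiber of $A_{m+1}$-type is exotic to the end connected sum of the Milnor fiber of $A_m$-type and $T^*S^n$.

Their proof has three steps.
The wrapped Fukaya category of the end connected sum is split by sectorial descent.
That of the Milnor fiber is shown to be indecomposable, using a generation theorem and index computations for thimbles.
Finally, the diffeomorphism is obtained from an isotopy of vanishing cycles and a comparison of formal Legendrian structures.

The proof below computes no Floer-theoretic invariant of the Milnor fiber.
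We show in a few lines that the mod $2$ homology class of a Lagrangian sphere in an end connected sum lies in one summand.
The homology of the Milnor fiber is spanned by a {\em connected} chain of Lagrangian spheres, so there is no room for a second summand.
For the diffeomorphism, we tube one zero section of the plumbing to one or two others and apply the $h$-cobordism theorem.

The examples, and the idea of counting components, belong to \cite{CKL}.
The use of idempotents in the symplectic cohomology of an end connected sum is due to McLean \cite{McLean}, and sorting Lagrangians by idempotents is a familiar device in quantum cohomology.
Our smooth argument is a special case of Wall's classification of handlebodies \cite{Wall}, which we prove directly.

\subsection{Results}
Throughout the paper, $n\geq 3$ is odd and
\[
d=\begin{cases} 2 & \text{if } n=3 \text{ or } n=7,\\ 4 & \text{otherwise.}\end{cases}
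\]
We write $A_m$, $D_m$, $E_m$ for the Milnor fibers of real dimension $2n$, and $\es$ for the end connected sum.

\begin{theorem}
\label{thm main}
Let $m$ be a positive multiple of $d$, and let $X=A_{m+1}$ and $Y=A_m\es T^*S^n$. Then
\begin{itemize}
\item $X$ and $Y$ are diffeomorphic,
\item $X$ and $Y$ are not symplectomorphic, and hence not exact deformation equivalent, and
\item both have nonzero wrapped Fukaya categories.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{CKL}, which is Theorem 1.1 there and is made precise as Theorem 5.2 there.
(Our $n$ is the $n+1$ of the latter statement.)
For $n=7$ it allows more values of $m$, and Remark \ref{rmk sharp} shows that no further values are possible.

The next two theorems contain the generalizations \cite[Theorems 1.2--1.4]{CKL}.
By an {\em exotic family} we mean a family of diffeomorphic, pairwise non-symplectomorphic Weinstein manifolds.

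\begin{theorem}
\label{thm first}
Let $m_1,\dots,m_{k-1}$ be positive multiples of $d$, and let $m_k\geq 1$. Then
\[
Z_r=A_{m_1}\es\cdots\es A_{m_{r-1}}\es A_{m_r+\cdots+m_k},\qquad 1\leq r\leq k,
\]
is an exotic family.
\end{theorem}

Put $Q_{m+1}=A_m\es T^*S^n$, so that the subscript is the rank of $H_n$, as in \cite[Definition 7.1 and Corollary 7.5]{CKL}.

\begin{theorem}
\label{thm second}
The following are exotic families.
\begin{enumerate}
\item For $n=3,7$: $\{A_6,E_6\}$, $\{A_7,D_7,E_7,Q_7\}$, $\{A_8,E_8\}$, $\{D_{m+1},Q_{m+1}\}$ with $m\geq3$, and $\{A_{2k+1},D_{2k+1},Q_{2k+1}\}$ with $k\geq 2$.
\item For every odd $n\geq 3$ and $k\geq1$: $\{E_7,Q_7\}$, $\{A_8,E_8\}$, $\{A_{4k+1},Q_{4k+1}\}$, $\{D_{4k+2},Q_{4k+2}\}$, and $\{A_{4k+3},D_{4k+3}\}$.
\end{enumerate}
\end{theorem}

Section \ref{sec prelim} collects the standard facts that we use, and Section \ref{sec construction} describes the pair $(X,Y)$.
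The proof of Theorem \ref{thm main} occupies Sections \ref{sec symp} and \ref{sec diffeo}.
Theorems \ref{thm first} and \ref{thm second} are proved in Sections \ref{sec first} and \ref{sec second}.

\section{Preliminaries}
\label{sec prelim}

\subsection{End connected sums and plumbings}
\label{subsec plumbing}
Weinstein manifolds are completions of Weinstein domains, and we use the same letter for both.
Exact deformation equivalent domains have symplectomorphic completions \cite[Proposition 11.8]{CE}.

The {\em end connected sum} $W=W_1\es\cdots\es W_r$ is the connected Weinstein manifold obtained by attaching $r-1$ Weinstein $1$-handles to the disjoint union of the $W_i$.
We have $H_n(W)=\bigoplus_i H_n(W_i)$, and the summands are orthogonal for the intersection form.

For a tree $T$, let $P(T)$ be the plumbing of copies of $T^*S^n$ along $T$.
As usual, we identify a Milnor fiber of $ADE$-type with the plumbing along its Dynkin diagram.
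For a forest $T$, let $P(T)$ be the end connected sum of the plumbings along its components.
The zero sections $S_v$, one for each vertex $v$, are Lagrangian spheres whose classes form a basis of $H_n(P(T);\ZZ)$.
Two of them meet transversally in one point if the vertices are adjacent, and are disjoint otherwise.
The intersection form is skew-symmetric, because $n$ is odd.

Conversely, suppose that a connected $2n$-manifold contains embedded $n$-spheres with normal bundle $TS^n$ which meet in this pattern.
Join the components of their union by a minimal set of arcs.
A regular neighborhood of the result is then diffeomorphic to the domain $P(T)$.
The orientation choices involved in plumbing do not matter here.
Indeed, a forest can be built by adding one leaf or isolated vertex at a time.
Since $n$ is odd, a reflection of $S^n$ and multiplication by $-1$ in the fibers generate every change of base and fiber orientations of the new bundle.

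Let $\nu\in\pi_{n-1}(SO(n))$ be the class of $TS^n$.
It is the image of a generator under the boundary map $\pi_n(S^n)\to\pi_{n-1}(SO(n))$, whose kernel contains the Euler number $2$ of $S^{n+1}$.
Thus $2\nu=0$.
Moreover $\nu=0$ for $n=3,7$, since those spheres are parallelizable.
In all cases,
\begin{equation}
\label{eqn nu}
\tfrac d2\,\nu=0.
\end{equation}

\subsection{Symplectic cohomology}
Here and in Section \ref{sec symp}, coefficients are in $\ZZ/2$.
The symplectic cohomology $SH^*(W)$ is a commutative unital ring with a natural map $c_W\colon H^*(W)\to SH^*(W)$.
We need only the following two general properties.

\begin{enumerate}
\item[(SH1)] {\em For a Lagrangian sphere $L\subset W$, there is a unital ring homomorphism $\rho_L\colon SH^*(W)\to H^*(L)$ such that $\rho_L(c_W(x))=x|_L$.}
\item[(SH2)] {\em For $W=W_1\es\cdots\es W_r$, Viterbo restriction is an isomorphism of unital rings $SH^*(W)\to\prod_i SH^*(W_i)$. It sends $c_W(x)$ to $(c_{W_i}(x|_{W_i}))_i$.}
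\end{enumerate}

Property (SH1) goes back to Viterbo \cite{Viterbo}; see \cite[Section 5a]{Seidel}.
The sphere $L$ is simply connected, hence exact.
The map $\rho_L$ is Viterbo restriction to a neighborhood of $L$, followed by the isomorphism of $SH^*(T^*L)$ with free loop homology and by evaluation at the base point.
For the ring structures, see \cite{Ritter} and \cite{AbSc}.
Property (SH2) is Cieliebak's theorem on subcritical handles \cite{Cieliebak} (see also \cite[Section 9.6]{CO}), in the multiplicative form of \cite[Section 10]{McLean}.

\section{Construction of the pair $(X,Y)$}
\label{sec construction}

Both manifolds belong to one sequence of plumbings, obtained by moving an edge along a chain.

\begin{definition}
\label{def T}
Fix $m\geq1$ and a forest $R$ with a chosen vertex $w$.
For $0\leq j\leq m+1$, let $T_j$ be the disjoint union of $R$ and a chain $v_1,\dots,v_m$, together with an edge from $w$ to $v_j$ if $1\leq j\leq m$.
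No edge is added for $j=0$ or $j=m+1$.
\end{definition}

When $R$ is the single vertex $w$, we have
\begin{equation}
\label{eqn XY}
X=P(T_m),\qquad Y=P(T_0).
\end{equation}

\begin{remark}
In \cite[Section 3]{CKL}, the two manifolds are presented, for $m=2k$, by the Lefschetz fibrations
\[
(F;\alpha^{m+1},\tau_\alpha^m\beta,\beta)\quad\text{and}\quad(F;\alpha^{m+1},\beta,\beta).
\]
Here $F$ is the plumbing of two copies of $T^*S^{n-1}$ with zero sections $\alpha,\beta$, the map $\tau_\alpha$ is the Dehn twist, and exponents on $\alpha$ denote repetition.
We do not use these presentations, but we recall, in shortened form, why they give $X$ and $Y$.

For the first, Hurwitz moves, a cyclic permutation, and the braid relation give
\[
(\alpha^{m+1},\tau_\alpha^m\beta,\beta)\sim(\alpha,\beta,\alpha^m,\beta)\sim(\beta,\alpha,\beta,\alpha^m)\sim(\alpha,\beta,\alpha^{m+1}).
\]
This is a stabilization of the standard fibration $(T^*\alpha;\alpha^{m+2})$ on $A_{m+1}$.

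For the second, write $F$ as a $0$-handle $h$ with two $(n-1)$-handles $h_\alpha,h_\beta$.
Give the base $\CC$ a Weinstein structure with two minima $p_\alpha,p_\beta$ and a saddle $p$ between them.
Attach the Lefschetz handles for $\alpha$ on the side of $p_\alpha$, and those for $\beta$ on the side of $p_\beta$.
Among the nine product handles of $F\times\CC$, the handle $h_\beta\times p$ cancels $h_\beta\times p_\alpha$, and $h_\alpha\times p$ cancels $h_\alpha\times p_\beta$.
No other handle runs over these four.
What remains is $(T^*\alpha;\alpha^{m+1})=A_m$ and $(T^*\beta;\beta,\beta)=T^*S^n$, joined by the $1$-handle $h\times p$.
\end{remark}

\section{Different symplectic structures}
\label{sec symp}

\begin{lemma}
\label{lemma one side}
Let $L$ be a Lagrangian sphere in $W=W_1\es\cdots\es W_r$.
Then $[L]\in H_n(W;\ZZ/2)$ lies in $H_n(W_j;\ZZ/2)$ for some $j$.
\end{lemma}

\begin{proof}
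Let $\varepsilon_i\in SH^*(W)$ correspond under (SH2) to the unit of the $i$th factor.
The elements $\rho_L(\varepsilon_i)$ are idempotents whose sum is $1$.
The only idempotents of $H^*(L)$ are $0$ and $1$, so $\rho_L(\varepsilon_j)=1$ for some $j$.

If $x\in H^n(W)$ restricts to zero on $W_j$, then $\varepsilon_j\,c_W(x)=0$ by (SH2).
Hence, by (SH1),
\[
x|_L=\rho_L(\varepsilon_j)\,\rho_L(c_W(x))=\rho_L(\varepsilon_j\,c_W(x))=0.
\]
Thus every linear form on $H_n(W)$ which vanishes on $H_n(W_j)$ also vanishes on $[L]$.
\end{proof}

\begin{proposition}
\label{prop components}
If $P(T)$ and $P(T')$ are symplectomorphic, then the forests $T$ and $T'$ have the same number of components.
\end{proposition}

\begin{proof}
The $r$ components of $T'$ split $H_n(P(T');\ZZ/2)$ into $r$ nonzero, mutually orthogonal summands.
A symplectomorphism carries the zero sections of $P(T)$ to Lagrangian spheres whose classes form a basis of this space.
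By Lemma \ref{lemma one side}, each of these classes lies in one summand.
Adjacent vertices of $T$ give classes with odd intersection number, which must lie in the same summand.
Since the classes span, every summand occurs.
So $T$ has at least $r$ components, and equality follows by symmetry.
\end{proof}

\section{Diffeomorphism between $X$ and $Y$}
\label{sec diffeo}

The following proposition extends \cite[Lemmas 7.3 and 7.4]{CKL}; see also \cite[Section 13]{Lee}.

\begin{proposition}
\label{prop diffeo}
In Definition \ref{def T}, $P(T_j)$ and $P(T_{j+d})$ are diffeomorphic whenever $0\leq j\leq m+1-d$.
\end{proposition}

\begin{proof}
We work in the domain $P=P(T_j)$.
Let $e_i=[S_{v_i}]$ and $f=[S_w]$, oriented so that $e_i\cdot e_{i+1}=1$ and $f\cdot e_i=\delta_{i,j}$.
Put
\[
f'=\begin{cases} f+e_{j+1} & \text{if } d=2,\\ f+e_{j+1}+e_{j+3} & \text{if } d=4.\end{cases}
\]
Since $e_k\cdot e_i=\delta_{i,k+1}-\delta_{i,k-1}$, we get $f'\cdot e_i=\delta_{i,j+d}$.
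The classes $f'$ and $f$ pair in the same way with the remaining zero sections.
So replacing $f$ by $f'$ gives a basis of $H_n(P;\ZZ)$ with intersection graph $T_{j+d}$.

The spheres appearing in $f'$ are pairwise disjoint.
Tubing them together gives an embedded sphere $\Sigma$ in the class $f'$.
Its normal bundle has class $(1+\frac d2)\nu$, which equals $\nu$ by \eqref{eqn nu}.
Since $P$ is simply connected and $n\geq3$, the Whitney trick isotopes $\Sigma$ so that it meets each $S_v$, $v\neq w$, transversally in exactly $|f'\cdot[S_v]|$ points.
(By general position, the interiors of the Whitney disks miss all the spheres.)
By Section \ref{subsec plumbing}, $\Sigma$ and these $S_v$ determine a copy $N$ of $P(T_{j+d})$ in the interior of $P$.
The inclusion $N\subset P$ is an isomorphism on homology.

Both $N$ and $P$ are simply connected thickenings of complexes of codimension $n\geq3$.
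Hence $\partial N$, $\partial P$, and $C=P\setminus\operatorname{int}N$ are simply connected.
By excision, $H_*(C,\partial N;\ZZ)=0$.
As $\dim C\geq6$, the $h$-cobordism theorem \cite[Theorem 9.1]{Milnor} shows that $C$ is a collar.
Thus $P$ is diffeomorphic to $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We use \eqref{eqn XY}.
Applying Proposition \ref{prop diffeo} $m/d$ times shows that $X$ and $Y$ are diffeomorphic.
Since $T_m$ is connected and $T_0$ is not, they are not symplectomorphic by Proposition \ref{prop components}.
Finally, a zero section in either manifold is a closed exact Lagrangian.
It is therefore an object of the wrapped Fukaya category with endomorphism cohomology $H^*(S^n)\neq0$.
\end{proof}

\begin{remark}
\label{rmk sharp}
The condition $d\mid m$, which is left implicit in the informal statement \cite[Theorem 1.1]{CKL}, is necessary.
For odd $m$, the intersection form is nondegenerate for $X$ and degenerate for $Y$.
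Now let $m\equiv2\pmod 4$ and $n\neq3,7$, so that $\nu\neq0$.
The radical of the form of $X$ is generated by the sum of $\frac m2+1$ disjoint zero sections, that is, by a sphere with trivial normal bundle.
The radical for $Y$ is generated by a sphere with normal bundle $\nu$.
The normal bundle depends only on the homology class \cite{Wall}, so $X$ and $Y$ are not diffeomorphic.
\end{remark}

\section{The first generalization}
\label{sec first}

\begin{proof}[Proof of Theorem \ref{thm first}]
Let $r<k$.
In the forest of $Z_{r+1}$, take the $r$th component as the chain of Definition \ref{def T}, and let $R$ be the rest.
Let $w$ be an end vertex of the last component.
Then $P(T_0)=Z_{r+1}$ and $P(T_{m_r})=Z_r$, so these are diffeomorphic by Proposition \ref{prop diffeo}.
The forest of $Z_r$ has $r$ components, so Proposition \ref{prop components} distinguishes the $Z_r$.
\end{proof}

\section{The second generalization}
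\label{sec second}

\subsection{Diffeomorphic families}
\label{subsec families}
Let $R$ be a single vertex.
Then $P(T_j)$ is $Q_{m+1}$, $A_{m+1}$, $D_{m+1}$, or $E_{m+1}$ when $\min(j,m+1-j)$ is $0$, $1$, $2$, or $3$, respectively, with $5\leq m\leq 7$ in the last case.
The families of Theorem \ref{thm second} arise as follows.
\[
\begin{array}{l|c|l}
\text{family} & m & j\\ \hline
A_6,E_6 & 5 & 1,3\\
A_7,D_7,E_7,Q_7 & 6 & 1,5,3,7\\
A_8,E_8 & 7 & 1,5\\
D_{m+1},Q_{m+1} & m & 2,0\\
A_{2k+1},D_{2k+1},Q_{2k+1} & 2k & 2k,2,0
\end{array}
\qquad
\begin{array}{l|c|l}
\text{family} & m & j\\ \hline
E_7,Q_7 & 6 & 3,7\\
A_8,E_8 & 7 & 1,5\\
A_{4k+1},Q_{4k+1} & 4k & 4k,0\\
D_{4k+2},Q_{4k+2} & 4k+1 & 4k,0\\
A_{4k+3},D_{4k+3} & 4k+2 & 4k+2,2
\end{array}
\]
In each row, the values of $j$ agree modulo $2$ on the left and modulo $4$ on the right.
Proposition \ref{prop diffeo} therefore gives all the diffeomorphisms.

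\subsection{Distinguishing the Milnor fibers}
Proposition \ref{prop components} separates $Q_{m+1}$ from every Milnor fiber of $ADE$-type.
To compare the Milnor fibers with one another, \cite{CKL} relies on computations by mirror symmetry.
We count Reeb orbits instead.

Let $W$ be simply connected with $c_1(W)=0$.
Its positive equivariant symplectic homology $SH^{S^1,+}_*(W;\QQ)$ is invariant under symplectomorphisms \cite[Theorem 1.2]{Gutt}.
Suppose that a contact form on $\partial W$ has only nondegenerate closed Reeb orbits, all with Conley--Zehnder indices of the same parity.
Then these orbits, including iterates and graded by index, form a basis of $SH^{S^1,+}_*(W;\QQ)$ \cite[Theorem 1.1]{Gutt}.
We use the invariant
\[
\chi(W)=\lim_{N\to\infty}\frac1N\sum_{|i|\leq N}\dim SH^{S^1,+}_i(W;\QQ).
\]
In our examples this is the mean Euler characteristic, which is computed for Brieskorn varieties in \cite{KvK}.
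The next lemma combines a perturbation like that of Ustilovsky \cite{Ustilovsky} with the orbit count of Ginzburg and Kerman \cite{GK}.

Write $n=2s+1$.
A singularity of $ADE$-type is given by $G=g(x,y)+z_1z_1'+\cdots+z_sz_s'$, where
\[
g(e^{2\pi iat}x,e^{2\pi ibt}y)=e^{2\pi it}g(x,y)
\]
for positive rational weights $a,b$.
Each component of the link of $g$ in $S^3$ is a closed orbit of this flow.
Let $\ell$ be the sum of the reciprocals of their periods.

\begin{lemma}
\label{lemma chi}
The Milnor fiber $W$ of $G$ satisfies $\displaystyle\chi(W)=\frac{s+\ell}{2(s+a+b-1)}$.
\end{lemma}

\begin{proof}
Choose $\theta_1,\dots,\theta_s\in(0,1)$ so that $1,\theta_1,\dots,\theta_s$ are linearly independent over $\QQ$.
Let $\phi_t$ be the unitary flow on $\CC^{n+1}$ with weights $a,b,\theta_i,1-\theta_i$ on $x,y,z_i,z_i'$.
Then $G\circ\phi_t=e^{2\pi it}G$, so $\phi_t$ preserves the link $M$ of $G$, which is the contact boundary of $W$.
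It preserves the contact structure $\xi$ and is positively transverse to it, since the weights are positive.
Hence it is a Reeb flow.

For $t>0$, the fixed subspace of $\phi_t$ either lies in the $(x,y)$-plane or is one of the other $2s$ coordinate axes.
So the simple closed orbits are the components of the link of $g$ and the unit circles in these axes.
The reciprocals of their periods add up to
\[
\ell+\sum_{i=1}^s\bigl(\theta_i+(1-\theta_i)\bigr)=\ell+s.
\]
Along any closed orbit, the fixed subspace meets $TM$ only in the direction of the orbit, so the orbit is nondegenerate.
Its linearized return map is unitary, so its index is congruent to $n-1$ modulo $2$.

Put $\kappa=s+a+b-1>0$.
The flow multiplies the holomorphic volume form $dx\wedge dy\wedge dz_1\wedge\cdots\wedge dz_s'/dG$ on $G^{-1}(0)\setminus\{0\}$ by $e^{2\pi i\kappa t}$.
Contracting this form with the generator of the flow trivializes $\det\xi$, and such a trivialization is unique up to homotopy because $M$ is simply connected.
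Thus a closed orbit of period $t$ has index within $n-1$ of $2\kappa t$.
A simple orbit of period $t$ therefore has $N/(2\kappa t)+O(1)$ iterates with index in $[-N,N]$.
Summing over the simple orbits proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm second}]
It remains to distinguish $A_m$ from $D_m$ for odd $m\geq5$, $A_m$ from $E_m$ for $m=6,7,8$, and $D_7$ from $E_7$.
The data for Lemma \ref{lemma chi} are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c|c|c}
 & g & a,\ b & \text{periods} & \ell & a+b-\frac12\\ \hline
A_m,\ m\text{ even} & x^{m+1}+y^2 & \frac1{m+1},\ \frac12 & 2m+2 & \frac1{2m+2} & \frac1{m+1}\\
A_m,\ m\text{ odd} & x^{m+1}+y^2 & \frac1{m+1},\ \frac12 & m+1,\ m+1 & \frac2{m+1} & \frac1{m+1}\\
D_m,\ m\text{ odd} & x^{m-1}+xy^2 & \frac1{m-1},\ \frac{m-2}{2m-2} & \frac{2m-2}{m-2},\ 2m-2 & \frac12 & \frac1{2m-2}\\
E_6 & x^4+y^3 & \frac14,\ \frac13 & 12 & \frac1{12} & \frac1{12}\\
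E_7 & x^3+xy^3 & \frac13,\ \frac29 & \frac92,\ 9 & \frac13 & \frac1{18}\\
E_8 & x^5+y^3 & \frac15,\ \frac13 & 15 & \frac1{15} & \frac1{30}
\end{array}
\]
In each case required, passing from $A_m$ to $D_m$ or $E_m$ raises $\ell$ and lowers $a+b$.
It therefore raises $\chi$.
Finally,
\[
\chi(D_7)-\chi(E_7)=\frac{6s+3}{12s-5}-\frac{9s+3}{18s-8}=\frac{15s-9}{(12s-5)(18s-8)}>0.\qedhere
\]
\end{proof}

\end{document}
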